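\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering,letterpaper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\numberwithin{equation}{section}

\title{Travelling Corners on the Square Lattice \\ without Center Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hupkes and Morelli used a global center manifold to show that planar lattice waves with zero group velocity can be bent into travelling corners. We give a short direct proof under the same hypotheses. The corner is written as a planar wave with a slowly changing slope, and all corrections are measured in units of the local mismatch in speed. Up to a uniformly small error this produces an invertible linear system with constant coefficients, so that the Schauder--Tychonoff theorem applies.

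The remainder estimate in the original statement omits a term that is linear in the slope. We prove that estimate as printed whenever this term vanishes, show that it is false otherwise, and prove the corrected estimate in all cases.
\end{abstract}

\section{Introduction}

In this paper we give a new proof for the existence of travelling corners in lattice differential equations (LDEs) on $\Z^2$. The model problem is the Nagumo LDE
\begin{equation}
\label{eq:nagumo}
\dot u_{ij} = u_{i+1,j} + u_{i,j+1} + u_{i-1,j} + u_{i,j-1} - 4u_{ij} + (u_{ij}^2-1)(\rho - u_{ij}),
\qquad -1 < \rho < 1,
\end{equation}
but the result covers systems that have no comparison principle. A corner is an interface that moves rigidly and is asymptotic to two planar waves with different slopes.

\paragraph{Corners for PDEs}
For scalar PDEs such interfaces can be built from sub- and super-solutions \cite{BH,NT}. Haragus and Scheel \cite{HSa,HSb} treated almost planar corners in systems. They regard the transverse coordinate as time, factor out the position of the interface and reduce to a center manifold. The slope then behaves as a viscous shock profile, with a flux that is determined by the speed $\cD(\kappa)$ of the planar wave with slope $\kappa$.

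\paragraph{Corners for LDEs}
The lattice result is due to Hupkes and Morelli \cite[Thm.~2.3]{HM}, and theirs is the only proof that we know of. In their formulation a loss of regularity prevents the position from being factored out. They therefore build a global center manifold along the lines of \cite{HSand}. This involves spectral projections for a double pole, solution operators with slowly varying coefficients on exponentially weighted spaces, and two coupled fixed point problems.

\paragraph{A direct construction}
We view the $l$-th row of the lattice in a frame attached to its own phase $\theta_l$. Only differences of phases then appear. They enter through translations, which are $C^1$-smooth as maps from $H^1 \times \R$ into $L^2$. Since we never differentiate the resulting system twice, this is all the regularity that we need.

Write $W_\kappa$ for the profile of the planar wave with slope $\kappa$. For a corner with speed $c$ and slopes $\kappa_l = \theta_{l+1} - \theta_l$, we seek the profile $U_l$ of the $l$-th row in the form
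\begin{equation}
\label{eq:idea}
U_l = W_{\kappa_l} + \big(c - \cD(\kappa_l)\big) y_l,
\qquad
\kappa_{l+1} - \kappa_l = \big(c - \cD(\kappa_l)\big) a_l ,
\end{equation}
with $(y,a)$ as the unknowns. After division by the mismatch $c - \cD(\kappa_l)$, the LDE becomes a linear system with constant coefficients and constant forcing, plus a uniformly small error. It hence has a solution for which $a_l$ stays close to a non-zero constant. The second identity in \eqref{eq:idea} now forces $\kappa_l$ to run monotonically from one root of $\cD(\kappa) = c$ to the next, so the limits at $l = \pm\infty$ need no separate analysis. Unlike a center manifold, this argument does not classify all nearby solutions, but that is not part of \cite[Thm.~2.3]{HM}.

\paragraph{Related techniques}
The setting and the use of oblique planar waves as equilibria for the slope come from \cite{HSb,HM}, and our identity \eqref{eq:factor} is a form of the Jordan chain in \cite[{\S}4]{HM}. Profile corrections that depend on phase differences appear in the super-solutions of \cite{HHVb,JH}. Center manifolds have been replaced by direct fixed point arguments for relaxation shocks \cite{MZ} and for nonlocal spikes \cite{ST}, in both cases by perturbing the solution of a reduced equation. Extracting a scalar amplitude from a small travelling profile, as we do in \eqref{eq:idea}, is reminiscent of the decomposition in \cite{BB}.

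\paragraph{Organization}
We state the results in {\S}\ref{sec:mr} and reduce them in {\S}\ref{sec:setup} to a connection problem for the slope. The facts that we need about planar waves are proved in {\S}\ref{sec:prlm}. The construction itself occupies {\S}\ref{sec:lin}--{\S}\ref{sec:fix}. Beyond textbook analysis, the existence proof relies only on Mallet-Paret's Fredholm theorem, which is recalled in {\S}\ref{sec:prlm}. No result from \cite{HM} is used.

\section{Main Results}
\label{sec:mr}

We study the $\R^d$-valued system $\dot u_{ij} = f(u_{i+1,j}, u_{i,j+1}, u_{i-1,j}, u_{i,j-1}, u_{ij})$ and fix a direction $(\sigma_A,\sigma_B) \in \Z^2$ with coprime entries. In the coordinates $n = \sigma_A i + \sigma_B j$ and $l = \sigma_A j - \sigma_B i$ the system reads
\begin{equation}
\label{eq:lde}
\dot u_{nl} = f\big(u_{n+r_1,l+s_1}, \ldots, u_{n+r_5,l+s_5}\big),
\end{equation}
where
\[
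(r_1,\ldots,r_5) = (\sigma_A,\sigma_B,-\sigma_A,-\sigma_B,0),
\qquad
\mathbf{s} = (s_1,\ldots,s_5) = (-\sigma_B,\sigma_A,\sigma_B,-\sigma_A,0).
\]
We write $T_\vartheta p = p(\cdot + \vartheta)$, $\tau p = (T_{r_j} p)_{j=1}^5$ and $\langle p,q \rangle = \int_\R p \cdot q$. Function spaces consist of maps $\R \to \R^d$ and are complexified when a complex parameter is present. The hypotheses below are those of \cite{HM}.
\begin{itemize}
\item[(Hf)] The function $f$ is of class $C^2$ and $f(u_\pm,\ldots,u_\pm) = 0$ for two, possibly equal, points $u_\pm \in \R^d$.
\item[(H$\Phi$)] For some $c_* \neq 0$, the equation $c_* \Phi_*' = f(\tau \Phi_*)$ has a solution with $\Phi_*(\pm\infty) = u_\pm$.
\end{itemize}
Linearizing around the wave $u_{nl} = \Phi_*(n + c_* t)$ leads to the operators
\[
\cL_z p = -c_* p' + \sum_{j=1}^5 e^{s_j z} B_j p,
\qquad
B_j p = D_j f(\tau\Phi_*) T_{r_j} p,
\qquad z \in \C.
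\]
In the following conditions they are regarded as maps from $W^{1,\infty}$ into $L^\infty$.
\begin{itemize}
\item[(HS1)] The matrices $-i c_* \nu I + \sum_j e^{i (s_j \omega + r_j \nu)} D_j f(u_\pm,\ldots,u_\pm)$ are invertible for all $\omega \in [-\pi,\pi]$ and $\nu \in \R$.
\item[(HS2)] The operator $\cL_{i\omega}$ is invertible for $0 < \abs{\omega} \le \pi$.
\item[(HS3)] The function $\Phi_*'$ spans the kernel of $\cL_0$ and does not lie in its range.
\end{itemize}
These conditions allow us to continue both the zero eigenvalue and the wave. This is essentially known \cite{HHVa,HHVb,HM}, but we include a proof.

\begin{lem}[{see {\S}\ref{sec:prlm}}]
\label{lem:branches}
Suppose that (Hf), (H$\Phi$) and (HS1)--(HS3) hold.
\begin{itemize}
\item[(i)] We have $\Phi_*' \in H^1$. The kernel of the formal adjoint of $\cL_0$ is spanned by a real function $\psi_* \in L^1 \cap L^2$ with $\langle \psi_*, \Phi_*' \rangle = 1$.
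\item[(ii)] The equations $\cL_z \phi_z = \lambda_z \phi_z$ and $\langle \psi_*, \phi_z \rangle = 1$ have a locally unique analytic branch of solutions $(\lambda_z,\phi_z) \in \C \times W^{1,\infty}$ with $(\lambda_0,\phi_0) = (0,\Phi_*')$.
\item[(iii)] There is a continuous branch $(c_\varphi,\Phi_\varphi) \in \R \times W^{1,\infty}$ with $(c_0,\Phi_0) = (c_*,\Phi_*)$ for which
\[
u_{nl}(t) = \Phi_\varphi(n \cos\varphi + l \sin\varphi + c_\varphi t)
\]
solves \eqref{eq:lde}. For small $\abs{\varphi}$ all such branches have the same speed $c_\varphi$. This speed is twice differentiable at $\varphi = 0$, with $[\partial_\varphi c_\varphi]_{\varphi=0} = [\partial_z \lambda_z]_{z=0}$.
\end{itemize}
\end{lem}

We write $d_\varphi = c_\varphi / \cos\varphi$ for the directional dispersion and abbreviate
\[
\phi^{(1)} = [\partial_z \phi_z]_{z=0},
\qquad
\lambda^{(2)} = [\partial_z^2 \lambda_z]_{z=0},
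\qquad
d^{(2)} = [\partial_\varphi^2 d_\varphi]_{\varphi=0}.
\]
The last hypothesis concerns the shape of the eigenvalue branch.
\begin{itemize}
\item[(HM)] The group velocity $[\partial_z \lambda_z]_{z=0}$ vanishes, while $\lambda^{(2)} \neq 0$.
\end{itemize}

\begin{thm}[{see {\S}\ref{sec:setup}}]
\label{thm:main}
Suppose that (Hf), (H$\Phi$), (HS1)--(HS3) and (HM) hold and that $d^{(2)} \neq 0$. There is a constant $K > 0$ so that for every $c$ close enough to $c_*$ with $(c - c_*) d^{(2)} > 0$, one can find angles $\varphi_- < 0 < \varphi_+$ and sequences $(\theta,v): \Z \to \R \times H^1$ with the following properties.
\begin{itemize}
\item[(i)] The function $u_{nl}(t) = \Phi_*(n + ct + \theta_l) + v_l(n + ct)$ solves \eqref{eq:lde} for all $t \in \R$.
\item[(ii)] Each $v_l$ satisfies $\langle T_{\theta_l}\psi_*, v_l \rangle = 0$.
\item[(iii)] The angles satisfy $d_{\varphi_-} = d_{\varphi_+} = c$.
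\item[(iv)] The slopes $\theta_{l+1} - \theta_l$ are strictly monotone in $l$. As $l \to \pm\infty$ they tend to $\tan\varphi_\pm$ if $d^{(2)} \lambda^{(2)} > 0$ and to $\tan\varphi_\mp$ if $d^{(2)} \lambda^{(2)} < 0$.
\item[(v)] For all $l \in \Z$,
\[
\abs{\varphi_\pm}^2 + \big\Vert v_l - (\theta_{l+1} - \theta_l) T_{\theta_l} \phi^{(1)} \big\Vert_{H^1} \le K \abs{c - c_*}.
\]
\end{itemize}
\end{thm}

In \cite[Thm.~2.3]{HM} the last item is printed as
\begin{equation}
\label{eq:printed}
\abs{\varphi_\pm}^2 + \norm{v_l}_{H^1} \le K \abs{c - c_*}.
\end{equation}
This is exactly (v) when $\phi^{(1)} = 0$, which covers the horizontal and diagonal directions in both examples of \cite{HM}. The extra term in (v) is present in the center manifold expansion \cite[Prop.~3.5]{HM}, so (v) is also the bound that the argument there yields. It cannot be dropped.

\begin{prop}[{see {\S}\ref{sec:setup}}]
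\label{prp:sharp}
In the setting of Theorem \ref{thm:main}, suppose that $\phi^{(1)} \neq 0$ and fix any $K > 0$. If $c$ is close enough to $c_*$, then no choice of $(\theta,v)$ and $\varphi_- < 0 < \varphi_+$ satisfies (i), (iii), the limits in (iv) and \eqref{eq:printed} for all $l$.
\end{prop}

\subsection{An extended Nagumo LDE}

The case $\phi^{(1)} \neq 0$ does occur. Take $(\sigma_A,\sigma_B) = (1,0)$ and choose $\rho$ so that the horizontal front $\Phi$ of \eqref{eq:nagumo} has speed $c_* \neq 0$. Then (HS1)--(HS3) hold, the normalized adjoint eigenfunction $\psi$ is positive and $\lambda_z = 2(\cosh z - 1)$; see \cite{MPB} and \cite[{\S}6]{HHVa}. Now add $\gamma (u_{i,j+1} - u_{ij})^2$ to the right-hand side of \eqref{eq:nagumo} and append the equation
\[
\dot w_{ij} = -w_{ij} + u_{i,j+1} - u_{ij}.
\]
The new system has the wave $\Phi_* = (\Phi,0)$. Its operator $\cL_z$ is triangular, with the old operator and the invertible operator $-c_*\partial_\xi - 1$ on the diagonal, so (HS1)--(HS3) and (HM) persist. The off-diagonal entry is $e^z - 1$, which gives
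\[
\phi^{(1)} = \big(0, (c_*\partial_\xi + 1)^{-1}\Phi'\big) \neq 0 .
\]
Inserting \eqref{eq:W:exp} into the first component of \eqref{eq:planar} below and pairing with $\psi$, we find $d^{(2)} = 2\langle \psi, \Phi'' + \gamma (\Phi')^2 \rangle$. This is non-zero for all but one value of $\gamma$.

\section{Problem setup}
\label{sec:setup}

In this section we pass to the moving frames and derive our results from a statement about slopes. For $c \neq 0$, the function
\[
u_{nl}(t) = U_l(n + ct + \theta_l), \qquad U_l \in \Phi_* + H^1,
\]
solves \eqref{eq:lde} if and only if
\begin{equation}
\label{eq:main}
\cG\big( (U_{l+s_j})_{j=1}^5 , (\theta_{l+s_j} - \theta_l)_{j=1}^5 \big) - c U_l' = 0, \qquad l \in \Z,
\end{equation}
in which
\[
\cG(\mathbf{U},b) = f\big(T_{r_1+b_1}\mathbf{U}_1, \ldots, T_{r_5+b_5}\mathbf{U}_5\big).
\]
It suffices to solve \eqref{eq:main} in $L^2$, because the first term is a continuous function and hence $U_l \in C^1$. We write $p\mathbf{1} = (p,\ldots,p)$, together with
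\[
X = \{ p \in H^1 : \langle \psi_*, p \rangle = 0 \},
\qquad
A_1 = \sum_{j=1}^5 s_j B_j .
\]

\begin{lem}[{see {\S}\ref{sec:prlm}}]
\label{lem:G}
Suppose that (Hf), (H$\Phi$) and (HS1)--(HS3) hold. Then the map $\cG: (\Phi_* + H^1)^5 \times \R^5 \to L^2$ is $C^1$-smooth, with
\begin{equation}
\label{eq:DG}
D\cG(\Phi_*\mathbf{1},0)(p,\beta) = \sum_{j=1}^5 B_j (p_j + \beta_j \Phi_*').
\end{equation}
\end{lem}

Planar waves are the solutions to \eqref{eq:main} for which $\theta_l = \kappa l$ and $U_l$ does not depend on $l$.

\begin{lem}[{see {\S}\ref{sec:prlm}}]
\label{lem:planar}
Suppose that (Hf), (H$\Phi$) and (HS1)--(HS3) hold. For small $\abs{\kappa}$ there is a $C^1$-smooth branch $(W_\kappa, \cD(\kappa)) \in (\Phi_* + X) \times \R$ of solutions to
\begin{equation}
\label{eq:planar}
\cG(W_\kappa \mathbf{1}, \kappa\mathbf{s}) = \cD(\kappa) W_\kappa',
\end{equation}
with $(W_0,\cD(0)) = (\Phi_*,c_*)$ and $\cD(\tan\varphi) = d_\varphi$. In addition, we have $\phi^{(1)} \in X$, the derivative $\cD''(0)$ exists and
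\begin{gather}
\label{eq:phi1}
\cD'(0) = [\partial_z \lambda_z]_{z=0},
\qquad
\cL_0 \phi^{(1)} + A_1 \Phi_*' = \cD'(0) \Phi_*',
\\
\label{eq:W:exp}
\big\Vert W_\kappa - \Phi_* - \kappa \phi^{(1)} \big\Vert_{H^1} = O(\kappa^2).
\end{gather}
\end{lem}

Our central result connects any two neighbouring small roots of $\cD(\kappa) = c$. It does not require $d^{(2)} \neq 0$.

\begin{prop}[{see {\S}\ref{sec:fix}}]
\label{prp:connect}
Suppose that (Hf), (H$\Phi$), (HS1)--(HS3) and (HM) hold. There are constants $\delta, C > 0$ with the following property. Let $-\delta \le \kappa_- < \kappa_+ \le \delta$ and $c \in \R$ be such that $g = c - \cD$ vanishes at $\kappa_\pm$ but nowhere in between. Then \eqref{eq:main} has a solution $(\theta,U): \Z \to \R \times (\Phi_* + X)$ whose slopes $\kappa_l = \theta_{l+1} - \theta_l$ satisfy the following statements.
\begin{itemize}
\item[(i)] If $\lambda^{(2)} g > 0$ on $(\kappa_-,\kappa_+)$, then $\kappa_l$ increases strictly from $\kappa_-$ to $\kappa_+$ as $l$ runs from $-\infty$ to $\infty$. Otherwise it decreases strictly from $\kappa_+$ to $\kappa_-$.
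\item[(ii)] For all $l \in \Z$ we have $\norm{U_l - W_{\kappa_l}}_{H^1} \le C \abs{g(\kappa_l)}$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:planar} and (HM) give $\cD'(\kappa) = d^{(2)} \kappa + o(\kappa)$. For $c$ as in the statement, $g = c - \cD$ therefore has roots $\kappa_- < 0 < \kappa_+$ with $\kappa_\pm^2 = O(\abs{c - c_*})$. Between them $g$ has the sign of $d^{(2)}$ and $\abs{g} \le \abs{c - c_*}$. We apply Proposition \ref{prp:connect} and set
\[
\varphi_\pm = \arctan \kappa_\pm, \qquad v_l = T_{\theta_l}(U_l - \Phi_*).
\]
Items (i)--(iv) are now immediate. Item (v) follows from $\abs{\varphi_\pm} \le \abs{\kappa_\pm}$ and \eqref{eq:W:exp}, since
\[
\big\Vert v_l - \kappa_l T_{\theta_l}\phi^{(1)} \big\Vert_{H^1}
\le \norm{U_l - W_{\kappa_l}}_{H^1} + O(\kappa_l^2) = O(\abs{c - c_*}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:sharp}]
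Suppose that such solutions exist along a sequence $c \to c_*$ and write $\kappa = \lim_{l \to \infty} (\theta_{l+1} - \theta_l)$. Then $0 \neq \kappa \to 0$ and $c - c_* = \cD(\kappa) - c_* = O(\kappa^2)$. The profiles $U_l = \Phi_* + T_{-\theta_l} v_l$ solve \eqref{eq:main}, and \eqref{eq:printed} gives $\norm{U_l - \Phi_*}_{H^1} = O(\kappa^2)$. Since $\cG$ is Lipschitz near $(\Phi_*\mathbf{1},0)$, sending $l \to \infty$ yields
\[
\norm{\cG(\Phi_*\mathbf{1},\kappa\mathbf{s}) - \cG(\Phi_*\mathbf{1},0)}_{L^2} = O(\kappa^2).
\]
By \eqref{eq:DG} this means $A_1\Phi_*' = 0$. Now \eqref{eq:phi1} shows that $\phi^{(1)} \in X \cap \mathrm{Ker}(\cL_0) = \{0\}$, a contradiction.
\end{proof}

\section{Preliminaries}
\label{sec:prlm}

In this section we prove Lemmas \ref{lem:branches}, \ref{lem:G} and \ref{lem:planar}. We start from the following result.

\begin{thm}[{Mallet-Paret \cite[Thm.~A]{MPA}}]
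\label{thm:mp}
Let $\Lambda p = -c_* p' + \sum_j C_j T_{r_j} p$, where $c_* \neq 0$ and the $C_j$ are continuous matrix functions with limits $C_j^\pm$ at $\pm\infty$. Suppose that $-ic_*\nu I + \sum_j e^{i r_j \nu} C_j^\pm$ is invertible for all $\nu \in \R$. Then $\Lambda: W^{1,q} \to L^q$ is Fredholm for $1 \le q \le \infty$. The kernels in $W^{1,q}$ of $\Lambda$ and of its formal adjoint do not depend on $q$, and the range of $\Lambda$ is the annihilator in $L^q$ of the latter kernel.
\end{thm}

By (HS1) this applies to each $\cL_{i\omega}$. In particular, (HS2) and (HS3) remain valid when the operators are regarded as maps from $H^1$ into $L^2$.

\begin{proof}[Proof of Lemma \ref{lem:branches}(i)--(ii)]
The index of $\cL_{i\omega}$ is continuous in $\omega$, so (HS2) implies that $\cL_0$ has index zero. Item (i) now follows from (HS3) and Theorem \ref{thm:mp}. We also see that
\begin{equation}
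\label{eq:J}
J: \{ p \in W^{1,q} : \langle \psi_*, p \rangle = 0 \} \times \R \to L^q,
\qquad
J(p,\mu) = \cL_0 p - \mu \Phi_*'
\end{equation}
is an isomorphism for $q = 2$ and $q = \infty$. The analytic implicit function theorem with $q = \infty$ yields (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:G}]
Translations are strongly continuous on $L^2$ and $H^1$, and
\begin{equation}
\label{eq:shift}
\norm{T_\vartheta p - T_{\tilde\vartheta} p}_{L^q} \le |\vartheta - \tilde\vartheta| \norm{p'}_{L^q}.
\end{equation}
Write $V = (T_{r_j + b_j}\mathbf{U}_j)_j$. Since $\Phi_*' \in H^1$, these facts show that $(\mathbf{U},b) \mapsto V - \tau\Phi_*$ is continuous into $(L^\infty)^5$ and $C^1$-smooth into $(L^2)^5$. We have $f(\tau\Phi_*) = c_*\Phi_*' \in L^2$, and on bounded subsets of $(L^\infty)^5$
\[
\big\Vert f(\tilde V) - f(V) - Df(V)(\tilde V - V) \big\Vert_{L^2}
= O\big( \Vert \tilde V - V \Vert_{L^\infty} \Vert \tilde V - V \Vert_{L^2} \big).
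\]
Hence $\cG$ maps into $L^2$ and is differentiable, with
\[
D\cG(\mathbf{U},b)(p,\beta) = \sum_{j=1}^5 D_j f(V) \, T_{r_j+b_j}(p_j + \beta_j \mathbf{U}_j').
\]
The same facts show that this derivative is continuous in operator norm.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:planar} and Lemma \ref{lem:branches}(iii)]
\emph{Existence.} At $(\Phi_*,c_*,0)$, the derivative of $\cG(W\mathbf{1},\kappa\mathbf{s}) - \mu W'$ with respect to $(W,\mu)$ is $J$. The implicit function theorem thus provides the $C^1$-smooth branch $(W_\kappa,\cD(\kappa))$. Its derivative $\eta_\kappa = (\partial_\kappa W_\kappa, \cD'(\kappa))$ is the zero of the affine map
\[
F_\kappa(p,\mu) = -\cD(\kappa) p' - \mu W_\kappa' + \sum_{j=1}^5 D_j f(V_\kappa) \, T_{r_j + \kappa s_j}(p + s_j W_\kappa'),
\qquad
V_\kappa = (T_{r_j + \kappa s_j} W_\kappa)_j .
\]
In particular $J\eta_0 = -A_1\Phi_*'$, which shows that the first component of $\eta_0$ lies in $W^{1,\infty}$. Differentiating $\cL_z\phi_z = \lambda_z\phi_z$ gives the same equation for $(\phi^{(1)}, [\partial_z\lambda_z]_{z=0})$. The two pairs hence agree, which proves $\phi^{(1)} \in X$ and \eqref{eq:phi1}.

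\emph{Second order.} The linear part $J_\kappa$ of $F_\kappa$ tends to $J$ in norm, and
\begin{equation}
\label{eq:eta}
\eta_\kappa - \eta_0 = -J_\kappa^{-1} F_\kappa(\eta_0), \qquad F_0(\eta_0) = 0.
\end{equation}
Let $Y$ be $L^2$ or the space $BUC$ of bounded uniformly continuous functions. If $\kappa \mapsto h_\kappa \in Y$ is differentiable at zero and $h_0' \in Y$, then $T_{\kappa s} h_\kappa = T_{\kappa s}(h_\kappa - h_0) + T_{\kappa s} h_0$ is differentiable at zero as well. We apply this to $\phi^{(1)} + s_j W_\kappa'$ in $L^2$ and to $W_\kappa$ in $BUC$. As $f \in C^2$, it follows that $\kappa \mapsto F_\kappa(\eta_0) \in L^2$ is differentiable at zero. By \eqref{eq:eta} so is $\eta_\kappa$. This gives the existence of $\cD''(0)$ and, after an integration, \eqref{eq:W:exp}.

\emph{Identification of the speed.} The pairs $\big(\cD(\tan\varphi)\cos\varphi, W_{\tan\varphi}(\cdot/\cos\varphi)\big)$ form a branch as in Lemma \ref{lem:branches}(iii). Indeed, the profiles vary continuously in $L^\infty$ because they have limits at $\pm\infty$, and then in $W^{1,\infty}$ by \eqref{eq:planar}. It remains to show that every such branch has $d_\varphi = \cD(\kappa)$, where $\kappa = \tan\varphi$ is small.

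The function $\tilde W = \Phi_\varphi(\cos\varphi \, \cdot)$ solves \eqref{eq:planar} with speed $d_\varphi$ and tends uniformly to $\Phi_*$ as $\varphi \to 0$. Since $\langle \psi_*,\Phi_*' \rangle = 1$, the intermediate value theorem lets us arrange $\langle \psi_*, \tilde W - \Phi_* \rangle = 0$ by a translation of size $o(1)$. The differences $p = \tilde W - W_\kappa$ and $\mu = d_\varphi - \cD(\kappa)$ satisfy
\[
-d_\varphi p' - \mu W_\kappa' + \sum_{j=1}^5 C_j T_{r_j + \kappa s_j} p = 0,
\]
where $C_j \to D_j f(\tau\Phi_*)$ and $W_\kappa' \to \Phi_*'$ uniformly. Using \eqref{eq:shift} we find $\norm{J(p,\mu)}_{L^\infty} = o(1)(\norm{p}_{W^{1,\infty}} + \abs{\mu})$, so $(p,\mu) = 0$ by \eqref{eq:J}.
\end{proof}

\section{The linear system}
\label{sec:lin}

From now on we assume (Hf), (H$\Phi$), (HS1)--(HS3) and (HM). In this section we invert the constant-coefficient system that results from \eqref{eq:idea}. Let $[Sx]_l = x_{l+1}$ denote the shift on sequences. For $s \in \Z$, the expressions
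\[
P_s(\zeta) = \frac{\zeta^s - 1}{\zeta - 1},
\qquad
Q_s(\zeta) = \frac{\zeta^s - 1 - s(\zeta - 1)}{(\zeta - 1)^2}
\]
are Laurent polynomials. The same is therefore true for the family of operators $M(\zeta): X \times \R \to L^2$ given by
\begin{equation}
\label{eq:M}
M(\zeta)(y,a) = -c_* y' + \sum_{j=1}^5 \zeta^{s_j} B_j y + a \, m(\zeta),
\qquad
m(\zeta) = \sum_{j=1}^5 B_j \big[ P_{s_j}(\zeta)\phi^{(1)} + Q_{s_j}(\zeta)\Phi_*' \big].
\end{equation}
In particular, $M(S)$ acts on sequences $x = (y,a): \Z \to X \times \R$.

\begin{prop}
\label{prp:lin}
There are bounded operators $N_k: L^2 \to X \times \R$ with $\sum_{k \in \Z} \norm{N_k} < \infty$ so that
\[
[\mathcal{N}h]_l = \sum_{k \in \Z} N_k h_{l+k}
\]
satisfies $M(S)\mathcal{N}h = h$ for every bounded sequence $h: \Z \to L^2$. Furthermore, $M(1)x_* = \Phi_*'$ has a solution $x_* = (y_*,a_*)$ with $a_* = 2/\lambda^{(2)}$.
\end{prop}

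\begin{proof}
We claim that $M(\zeta)$ is invertible on the unit circle. By \eqref{eq:phi1} and (HM) we have $\cL_0\phi^{(1)} + A_1\Phi_*' = 0$. Writing $\zeta = e^z$, we obtain
\begin{equation}
\label{eq:factor}
\begin{aligned}
(\zeta - 1)^2 m(\zeta)
&= (\zeta - 1)(\cL_z - \cL_0)\phi^{(1)} + \cL_z\Phi_*' - (\zeta - 1)A_1\Phi_*'
\\
&= \cL_z\big[ \Phi_*' + (\zeta - 1)\phi^{(1)} \big].
\end{aligned}
\end{equation}
For $\zeta \neq 1$ on the unit circle this gives
\[
M(\zeta)(y,a) = \cL_z\Big[ y + a(\zeta - 1)^{-2}\big( \Phi_*' + (\zeta - 1)\phi^{(1)} \big) \Big].
\]
The bracket defines an isomorphism $X \times \C \to H^1$, because $\phi^{(1)} \in X$ and $\Phi_*' \notin X$. Hence $M(\zeta)$ is invertible by (HS2).

To treat $\zeta = 1$, we note that $\Phi_*' + (\zeta - 1)\phi^{(1)} = \phi_z + O(z^2)$ in $W^{1,\infty}$, while the functional $\langle \psi_*, \cL_z \, \cdot \rangle = \langle \psi_*, (\cL_z - \cL_0) \, \cdot \rangle$ has norm $O(z)$. Pairing \eqref{eq:factor} with $\psi_*$ thus yields
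\[
(\zeta - 1)^2 \langle \psi_*, m(\zeta) \rangle = \lambda_z + O(z^3),
\qquad \hbox{so that} \qquad
\langle \psi_*, m(1) \rangle = \tfrac{1}{2}\lambda^{(2)} \neq 0.
\]
Since $\cL_0$ maps $X$ isomorphically onto $\{\psi_*\}^\perp \subset L^2$, the operator $M(1)(y,a) = \cL_0 y + a\,m(1)$ is invertible. Pairing $M(1)x_* = \Phi_*'$ with $\psi_*$ gives $a_* = 2/\lambda^{(2)}$.

It follows that $M(\zeta)^{-1}$ is analytic on an annulus around the unit circle. Its Laurent series $\sum_k N_k\zeta^k$ therefore has summable coefficients, which are real because those of $M$ are. Comparing coefficients in $M(\zeta)\sum_k N_k\zeta^k = I$ shows that $M(S)\mathcal{N} = I$.
\end{proof}

\section{The fixed point problem}
\label{sec:fix}

It remains to prove Proposition \ref{prp:connect}. We take $\kappa_\pm$, $c$ and $g = c - \cD$ as in its statement and look for the unknowns $x = (y,a)$ in the set
\[
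\cK = \big\{ x: \Z \to X \times \R \ : \ \norm{x_l - x_*} \le \tfrac{1}{2}\abs{a_*} \hbox{ for all } l \in \Z \big\}.
\]
Throughout this section, $o(1)$ denotes a quantity that tends to zero as $\delta \to 0$, uniformly in $\kappa_\pm$, $x \in \cK$ and $l \in \Z$. As $\cD$ is $C^1$-smooth with $\cD'(0) = 0$, we have $c - c_* = o(1)$, and both $g$ and $g'$ are $o(1)$ on $[\kappa_-,\kappa_+]$.

Pick $x = (y,a) \in \cK$. For small $\delta$, each map $\kappa \mapsto \kappa + a_l g(\kappa)$ has derivative at least $\frac{1}{2}$ and fixes $\kappa_\pm$, so it is a homeomorphism of $(\kappa_-,\kappa_+)$. Starting from $\kappa_0 = \frac{1}{2}(\kappa_- + \kappa_+)$ and $\theta_0 = 0$ and iterating in both directions, we may hence define
\begin{equation}
\label{eq:ansatz}
g_l = g(\kappa_l),
\qquad
\kappa_{l+1} = \kappa_l + g_l a_l,
\qquad
\theta_{l+1} = \theta_l + \kappa_l,
\qquad
U_l = W_{\kappa_l} + g_l y_l
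\end{equation}
for all $l \in \Z$. Note that $g_l \neq 0$. We write $E_l(x)$ for the resulting left-hand side of \eqref{eq:main} and define the remainder $R(x)$ by
\begin{equation}
\label{eq:R}
g_l^{-1} E_l(x) = [M(S)x]_l - \Phi_*' + R_l(x).
\end{equation}

\begin{lem}
\label{lem:small}
We have $\norm{R_l(x)}_{L^2} = o(1)$.
\end{lem}

\begin{proof}
The mean value theorem gives $g_{l+1}/g_l = 1 + a_l g'(\tilde\kappa) = 1 + o(1)$ for some $\tilde\kappa \in (\kappa_-,\kappa_+)$. Hence $g_{l+k} = g_l(1 + o(1))$ for every fixed $k \in \Z$. Since $[(S - I)^2\theta]_l = [(S - I)\kappa]_l = g_l a_l$, it follows for each $s \in \{s_1,\ldots,s_5\}$ that
\begin{align}
\kappa_{l+s} - \kappa_l
&= [P_s(S)(S - I)\kappa]_l = g_l\big( [P_s(S)a]_l + o(1) \big),
\label{eq:inc:kappa}
\\
\theta_{l+s} - \theta_l - s\kappa_l
&= [Q_s(S)(S - I)^2\theta]_l = g_l\big( [Q_s(S)a]_l + o(1) \big).
\label{eq:inc:theta}
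\end{align}
Combining \eqref{eq:inc:kappa} with $\partial_\kappa W_\kappa = \phi^{(1)} + o(1)$, we obtain in $H^1$
\begin{equation}
\label{eq:inc:U}
U_{l+s} - W_{\kappa_l} = g_l\big( y_{l+s} + [P_s(S)a]_l \, \phi^{(1)} + o(1) \big).
\end{equation}
By \eqref{eq:inc:theta} and \eqref{eq:inc:U}, the argument of $\cG$ in \eqref{eq:main} differs from $(W_{\kappa_l}\mathbf{1},\kappa_l\mathbf{s})$ by $O(\abs{g_l})$. Both points lie within $o(1)$ of $(\Phi_*\mathbf{1},0)$. Lemma \ref{lem:G} therefore gives
\begin{multline*}
\cG\big( (U_{l+s_j})_j, (\theta_{l+s_j} - \theta_l)_j \big) - \cG(W_{\kappa_l}\mathbf{1},\kappa_l\mathbf{s})
\\
= g_l \Big( \sum_{j=1}^5 B_j\big( y_{l+s_j} + [P_{s_j}(S)a]_l \, \phi^{(1)} + [Q_{s_j}(S)a]_l \, \Phi_*' \big) + o(1) \Big)
\end{multline*}
in $L^2$. On the other hand, \eqref{eq:planar} implies
\[
\cG(W_{\kappa_l}\mathbf{1},\kappa_l\mathbf{s}) - cU_l'
= -g_l\big( W_{\kappa_l}' + c y_l' \big)
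= -g_l\big( \Phi_*' + c_* y_l' + o(1) \big).
\]
Adding these two identities and recalling \eqref{eq:M} completes the proof.
\end{proof}

We give the separable Hilbert space $X \times \R$ its weak topology and $(X \times \R)^{\Z}$ the product topology. The set $\cK$ is a countable product of closed balls, so it is convex, compact and metrizable.

\begin{lem}
\label{lem:cont}
For small $\delta > 0$, the map $x \mapsto \mathcal{N}R(x)$ is continuous from $\cK$ into $(X \times \R)^{\Z}$.
\end{lem}

\begin{proof}
Consider a convergent sequence in $\cK$. The numbers $\kappa_l$, $\theta_l$ and $g_l \neq 0$ depend continuously on finitely many of the $a_k$, so they converge to their values at the limit. Each $U_l$ hence converges weakly in $H^1$, and therefore pointwise. The first term in \eqref{eq:main} then converges pointwise. It is bounded in $L^2$ by Lemma \ref{lem:small}, so it converges weakly in $L^2$. Since bounded linear operators are weakly continuous, each $R_l$ converges weakly in $L^2$. The result now follows from Lemma \ref{lem:small}, the summability of $\norm{N_k}$ and dominated convergence.
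\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:connect}]
We regard $x_*$ as a constant sequence. By Lemmas \ref{lem:small} and \ref{lem:cont}, we can fix $\delta > 0$ so small that
\[
x \mapsto x_* - \mathcal{N}R(x)
\]
maps $\cK$ continuously into itself. The Schauder--Tychonoff theorem \cite{Ty} states that every continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point. For such a point $x = (y,a)$, Proposition \ref{prp:lin} gives $M(S)x = \Phi_*' - R(x)$. In view of \eqref{eq:R}, the pair $(\theta,U)$ defined in \eqref{eq:ansatz} solves \eqref{eq:main}.

Item (ii) holds with $C = \norm{y_*}_{H^1} + \abs{a_*}$. To obtain (i), we note that every $a_l$ has the sign of $\lambda^{(2)}$ and satisfies $\abs{a_l} \ge \frac{1}{2}\abs{a_*}$. The increments $\kappa_{l+1} - \kappa_l = g_l a_l$ thus have the sign of $\lambda^{(2)} g$, so $\kappa_l$ is strictly monotone and has two distinct limits in $[\kappa_-,\kappa_+]$. Finally, $g(\kappa_l) = (\kappa_{l+1} - \kappa_l)/a_l \to 0$ as $l \to \pm\infty$, so these limits are the two endpoints.
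\end{proof}

\end{document}
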